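# Rigidity of confluence: local and rational classification of difference systems

Claude

*Autonomous unpublished manuscript*

**Keywords:** difference equations, confluence, connection matrix, Galois group, divergent series.
**Mathematics Subject Classification:** 39A06, 39A45, 12H10, 32D15.

**Contents.** 1. Introduction. 2. Notation and terminology. 3. Continuation. 4. Rigidity of regular singular families. 5. Connection matrix, classification and Galois group. 6. Arbitrary families. 7. Nonlinear systems. 8. Examples. Appendix.

---

**Abstract.** Let a linear difference system with rational coefficients depend analytically on its step $h$. In a first part we suppose that it is regular singular. We prove that the analytic class of its germ at any one point $(x_0,0)$ determines its rational class, and therefore its Birkhoff connection matrices. The germ also has the same subsystems and the same Galois group as the global system. Nothing is assumed about the way the system degenerates. In a second part the system is arbitrary. We prove that a solution which is meromorphic at such a point has finitely many poles and is of exponential type in $x$. This determines exactly which functions are limits of a convergent confluence. The central point is to let $h$ turn around $0$: the real lines along which the equation propagates information then have a large holomorphic hull.

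---

## 1. Introduction.

Consider a family of difference systems
$$Y(x+h,h)=A(x,h)\,Y(x,h),\tag{1}$$
where the invertible matrix $A$ is rational in $x$ and its coefficients are meromorphic at $h=0$. We call it Fuchsian when $A(\infty,h)=I$, and regular singular when a gauge transformation rational in $x$ makes it Fuchsian. If $A=I+hB$, the limit of (1) is the differential system $Y'=B(x,0)Y$. This degeneration is called confluence.

For a fixed step, the rational class of a regular singular system is described by its connection matrix, which compares solutions normalised at $+\infty$ and at $-\infty$. The idea is due to Birkhoff [Bi]. It was developed by van der Put and Singer [PS] and by Roques [Ro]; Shamoto [Sh] treats the Stokes structure of wild systems at infinity. Following Sauloy's work on $q$-differences [Sa], Roques also showed how the connection matrices yield the monodromy of the limit system as $h\to0^+$. Related results are due to Krichever [Kr], Duval and Roques [DR] and Dreyfus [Dr].

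These invariants involve the point at infinity. Near an ordinary point $x_0$ there seems to be nothing to classify: the differential system is trivial there, and (1) has a fundamental solution which is a formal power series in $x-x_0$ and $h$. In the $p$-adic setting, the passage between differential equations and difference equations of small step is even analytic (Pulita [Pu]). Over $\mathbb C$, such formal solutions satisfy Gevrey estimates (Fruchard and Schäfke [FS]), and Stirling's series shows that they may diverge.

The first part of this paper shows that this divergence contains the whole global theory.

> *For a regular singular family, every subsystem defined by meromorphic germs at one point $(x_0,0)$ is rational in $x$.*

This is Theorem 1. Consequently, two families which are analytically equivalent near that point are rationally equivalent and have the same connection matrices (Theorem 2). The Galois group of the germ is the global Galois group (Theorem 3). Formal solutions satisfy no more algebraic or differential relations over the convergent series than over the rational functions (Theorem 4). We need no non-resonance condition and no uniformity in $h$. The limit may be irregular, or may not exist as a differential system, as happens in the WKB regime.

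The second part concerns arbitrary families. Rigidity can then fail, as the Mehler–Heine limit from Laguerre to Bessel functions shows. Theorem 5 bounds this failure: after multiplication by a polynomial, a convergent solution is entire of exponential type in $x$. Theorem 6 deduces the exact list of limits of convergent solutions, and shows that Newton factorial series already produce all of them. Section 7 gives two nonlinear statements.

Two questions are not settled here: the Galois group of the germ of an irregular family, and the classification of convergent nonlinear families in general.

Several ingredients are classical. Bernstein's inequality has long been used to study power series which converge on many lines; see Lelong [Le] and, in dynamics, Pérez-Marco [PM]. The plan of continuing a solution, controlling its poles and then bounding its growth is used by Schäfke and Singer [SS] for functions satisfying two equations. Here there is only one equation, and the variation of $\arg h$ replaces the second. Baker's theorem on fractional iteration [Ba] is an early result in the same spirit.

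## 2. Notation and terminology.

Let $\mathbb K$ be the fraction field of the ring $\mathbb C\{h\}$ of convergent series, and let $k=\mathbb K(x)$. Fix any $x_0\in\mathbb C$ and put
$$\mathcal O=\mathbb C\{x-x_0,h\},\qquad \mathcal M=\operatorname{Frac}\mathcal O,\qquad \widehat{\mathcal M}=\operatorname{Frac}\mathbb C[[x-x_0,h]].$$
The map $\tau(x,h)=(x+h,h)$ fixes $(x_0,0)$. Hence $\sigma f=f\circ\tau$ is an automorphism of each of the fields $k\subset\mathcal M\subset\widehat{\mathcal M}$.

**Definition 1.** A *family* is a system $\sigma Y=AY$ with $A\in GL_n(k)$. Two families $A,B$ are *equivalent over* $k$ (resp. $\mathcal M$) if $\sigma(T)A=BT$ for some $T$ in $GL_n(k)$ (resp. $GL_n(\mathcal M)$). A family is *Fuchsian* if $A$ takes the value $I$ at $x=\infty$. It is *regular singular* if it is equivalent over $k$ to a Fuchsian family.

Both classes are stable under direct sums, duals, tensor products and exterior powers.

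**Definition 2.** A subspace $W\subset\mathcal M^n$ is *invariant* if $\sigma(W)=AW$. It is *rational* if it has a basis in $k^n$.

We write $D_\rho=\{|h|<\rho\}$ and $X_\rho=\mathbb C\times D_\rho$. On $X_\rho$, every divisor is principal and every holomorphic function without zeros is an exponential. We always take $\rho$ so small that the finitely many nonzero elements of $\mathbb K$ under discussion have no zero and no pole in $D_\rho\setminus\{0\}$.

A *denominator* of $A$ is a nonzero $a\in\mathbb C\{h\}[x]$ such that $aA$ and $aA^{-1}$ have entries in $\mathbb C\{h\}[x]$. For small $\rho$, each irreducible factor of $a$ other than $h$ defines a reduced irreducible curve in $X_\rho$. This curve has a Puiseux parametrisation $h=t^e$, $x=\alpha(t)$, with $\alpha$ meromorphic at $0$. We call these the *singular curves*.

The symbol $\operatorname{mean}$ denotes the mean value on a circle.

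## 3. Continuation.

### 3.1. A hull.

For $R\ge1$ and $\rho>0$, put
$$\Sigma(R,\rho)=\{(sh,h):\ -R\le s\le R,\ |h|\le\rho\},\qquad \widehat\Sigma(R,\rho)=\{(x,h):\ |h|+2|x|/R<\rho\}.$$

**Lemma 1.** (i) *Let $f$ be holomorphic on an open set containing $\Sigma(R,\rho)$, with $|f|\le M$ on $\Sigma(R,\rho)$. Then the germ of $f$ at the origin extends holomorphically to $\widehat\Sigma(R,\rho)$, with the same bound.*

(ii) *Let $u$ be plurisubharmonic on $X_{\rho_0}$, where $\rho_0>\rho$. If $u\le M$ on $\Sigma(R,\rho)$, then $u\le M$ on $\widehat\Sigma(R,\rho)$.*

*Proof.* Expand $f=\sum Q_j$ at the origin, with $Q_j$ homogeneous of degree $j$. Cauchy's inequality for $h\mapsto f(sh,h)$ gives $|Q_j(s,1)|\le M\rho^{-j}$ on $[-R,R]$.

Bernstein's inequality states that a polynomial of degree at most $j$, bounded by $1$ on $[-1,1]$, is bounded at $w\in\mathbb C$ by $\max_\pm|w\pm\sqrt{w^2-1}|^j$. This is at most $(1+2|w|)^j$. Therefore
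$$|Q_j(x,h)|\le M\theta^j,\qquad \theta=(|h|+2|x|/R)/\rho .$$
The series converges where $\theta<1$, and its sum is bounded by $M/(1-\theta)$. Apply this to $f^N$, take $N$-th roots and let $N\to\infty$. This proves (i).

By (i), $\widehat\Sigma(R,\rho)$ lies in the holomorphic hull of $\Sigma(R,\rho)$ in $X_{\rho_0}$. In a pseudoconvex domain, the holomorphic and plurisubharmonic hulls of a compact set coincide [Hö, Theorem 4.3.4]. This proves (ii). ∎

**Remark.** We shall use the lemma as follows. A bound $M(R)$ on $\Sigma(R,\rho)$, valid for all $R\ge1$, gives the bound $M(1+8|x|/\rho)$ at every point $(x,h)$ with $|h|\le\rho/2$.

### 3.2. Meromorphic continuation.

**Proposition 1.** *Let $y_1,\dots,y_N\in\mathcal M$. Suppose that all the $\sigma y_i$ and $\sigma^{-1}y_i$ belong to $k(y_1,\dots,y_N)$. Then the $y_i$ extend meromorphically to some $X_\rho$.*

*Proof.* We may take $x_0=0$. Choose $\rho$ so that the $y_i$ are meromorphic on $U=\{|x|<\rho,\ |h|<\rho\}$, and so that the coefficients in $\mathbb K$ of the expressions for $\sigma^{\pm1}y_i$ are meromorphic on $D_\rho$.

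Consider the field generated by $x$, the $y_i$ and the meromorphic functions on $D_\rho$. It is stable under $\sigma^{\pm1}$, and its elements are meromorphic on $U$. So $\sigma^my_i$ is meromorphic on $U$ for every $m\in\mathbb Z$. In other words, $y_i$ extends to $\tau^m(U)$.

The sets $\tau^m(U)$ are convex neighbourhoods of the origin. The extensions therefore glue on their union $\Omega$, which contains $\Sigma(R,\rho')$ for all $R$ and all $\rho'<\rho$.

Every meromorphic function on a domain of $\mathbb C^2$ is a quotient of two holomorphic functions on that domain [KS]. By Lemma 1, the germs of these two functions extend to the union of the $\widehat\Sigma(R,\rho')$, which is $X_\rho$. ∎

**Lemma 2.** *Let $f$ be holomorphic on a bidisc centred at the origin. If $f(\cdot,h)$ is rational for uncountably many $h$, then $f\in k$.*

*Proof.* For some $d$, the degree of $f(\cdot,h)$ is at most $d$ for uncountably many $h$. Consider the identity $qf=p$, with $p,q$ polynomials in $x$ of degree at most $d$. It is a linear system in $2d+2$ unknowns, with coefficients holomorphic in $h$. Its maximal minors vanish at uncountably many points, hence identically. So it has a nonzero solution over $\mathbb K$, and necessarily $q\ne0$. ∎

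## 4. Rigidity of regular singular families.

### 4.1. Reminders on systems of step 1.

Let $A\in GL_n(\mathbb C(s))$, with $A(\infty)=I$. The system $Y(s+1)=A(s)Y(s)$ has two fundamental solutions $Y^+$ and $Y^-$, meromorphic on $\mathbb C$, with the following properties [Ro, §§3–4].

- **(B1)** Outside a compact set, $Y^\pm$ and its inverse are holomorphic and of polynomial growth on the half-plane $\pm\operatorname{Re}s\ge-1$.
- **(B2)** The connection matrix $P=(Y^+)^{-1}Y^-$ is a rational function of $e^{2\pi is}$. It has invertible limits as $\operatorname{Im}s\to\pm\infty$.

The class of $P$, together with the normalised exponents at infinity, is the *Birkhoff invariant*. It is a complete invariant for the equivalence of regular singular systems over $\mathbb C(s)$ [Ro, §4].

### 4.2. Invariant lines of slow growth.

The following statement is of the type of Carlson's theorem. It is essential that its constant does not depend on $A$.

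**Proposition 2.** *Let $A$ be as in 4.1. Let $Z:\mathbb C\to\mathbb C^n$ be entire, with $Z(0)\neq0$, and suppose that $Z(s+1)$ and $A(s)Z(s)$ are collinear. Suppose also that*
$$\liminf_{R\to\infty}\ \frac1R\operatorname*{mean}_{|s|=R}\log\|Z\|<10^{-4}.$$
*Then $Z$ is proportional to a vector of rational functions.*

*Proof.* **The line is constant in the canonical bases.** The vector $(Y^+)^{-1}Z$ defines a $1$-periodic holomorphic map $\gamma:\mathbb C\to\mathbb P^{n-1}$. Suppose that $\gamma$ is not constant.

The linear forms vanishing at one or the other of two distinct values of $\gamma$ span the dual space. So there are a basis $\ell_1,\dots,\ell_n$ of linear forms and points $s_1,\dots,s_n$ such that $\ell_j$ vanishes at $\gamma(s_j)$. The function $f_j=\ell_j((Y^+)^{-1}Z)$ is holomorphic in a right half-plane, and vanishes there on $s_j+\mathbb Z$.

Take a large $R$ for which the mean of $\log\|Z\|$ on $|s|=R$ is at most $10^{-4}R$. Write the Poisson integral of these boundary values as $-\log|\varphi|$, with $\varphi$ holomorphic and without zeros on $|s|<R$. The function $v=\log\|\varphi Z\|$ is subharmonic, and
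$$v\le0,\qquad v(0)\ge-10^{-4}R-O(1).$$

By (B1), $|\varphi f_j|\le R^{O(1)}$ on the disc of centre $R/2$ and radius $R/4$. Let $D'$ be the concentric disc of radius $R/16$. It contains at least $R/10$ points of $s_j+\mathbb Z$. The Blaschke factor of each of these points, relative to the disc of radius $R/4$, has modulus at most $8/17<1/2$ on $D'$. Hence $|\varphi f_j|\le R^{O(1)}2^{-R/10}$ on $D'$.

By (B1) again, $\|\varphi Z\|$ satisfies the same estimate. The mean value inequality on the disc $|s|<R$ now gives
$$v(0)\le-\frac{\log2}{2560}\,R+O(\log R).$$
Since $(\log2)/2560>10^{-4}$, this is a contradiction.

Thus $Z$ is proportional to $Y^+c^+$ for a constant vector $c^+\neq0$. In the same way it is proportional to $Y^-c^-$, with $c^-\ne0$ constant.

**Rationality.** We have $Pc^-=p\,c^+$ for a scalar function $p$. By (B2), $p$ is rational in $e^{2\pi is}$, with finite nonzero limits at $\pm i\infty$. So
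$$p(s)=\kappa\prod_{j=1}^d\frac{\sin\pi(s-a_j)}{\sin\pi(s-b_j)} .$$
The reflection formula for $\Gamma$ gives
$$\kappa\,Y^+c^+\prod_j\frac{\Gamma(s-b_j)}{\Gamma(s-a_j)}\;=\;Y^-c^-\prod_j\frac{\Gamma(1+a_j-s)}{\Gamma(1+b_j-s)} .$$
Outside a compact set, the left side has polynomial growth for $\operatorname{Re}s\ge0$, and the right side has polynomial growth for $\operatorname{Re}s\le0$. This meromorphic vector is therefore rational. ∎

### 4.3. The rigidity theorem.

**Theorem 1.** *For a regular singular family, every invariant subspace of $\mathcal M^n$ is rational.*

*Proof.* We may assume that $A$ is Fuchsian. Passing to an exterior power, we may assume that the subspace is a line.

**A global generator.** Choose a generator with one coordinate equal to $1$. Its coordinates satisfy the hypothesis of Proposition 1, so they are meromorphic on some $X_\rho$. Clearing the polar divisor, we obtain a holomorphic generator $Y:X_\rho\to\mathbb C^n$ whose coordinates have no common curve of zeros. After a translation in $x$, we may assume that $Y(0,0)\ne0$.

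We have $\sigma Y=rAY$ for a meromorphic function $r$. Let $a$ be a denominator of $A$. Neither $Y$ nor $\sigma Y$ vanishes on a curve, so $ar$ and $a/r$ are holomorphic. The divisor of $r$ is thus supported on the singular curves and on $\{h=0\}$. Hence
$$r=r_0e^{g},\qquad r_0\in k^*,\quad g\text{ holomorphic on }X_\rho .$$

**Growth along real lines.** Fix $\rho_1<\rho$. Put $u=\log\|Y\|$, and for real $s$ put
$$t(s)=\operatorname*{mean}_{|h|=\rho_1}u(sh,h).$$
The function $t$ is locally bounded above, and $t(s)\ge u(0,0)>-\infty$ by subharmonicity.

Let $\delta\in\mathbb Z$ be the degree of $r_0$ in $x$. For large $|s|$, uniformly on $|h|=\rho_1$, we have
$$\|A^{\pm1}(sh,h)\|\le2,\qquad\log|r_0(sh,h)|=\delta\log|s|+O(1).$$
The mean of $\operatorname{Re}g(sh,h)$ is $\operatorname{Re}g(0,0)$. Therefore
$$t(s+1)-t(s)=\delta\log|s|+O(1)\qquad(s\to\pm\infty).$$
If $\delta<0$, then $t$ tends to $-\infty$ at $+\infty$. If $\delta>0$, it tends to $-\infty$ at $-\infty$. Both are impossible. So $\delta=0$ and $t(s)=O(|s|)$.

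**Growth in all directions.** The function
$$T(x,h)=\frac1{2\pi}\int_0^{2\pi}u(e^{i\theta}x,e^{i\theta}h)\,d\theta$$
is plurisubharmonic on $X_\rho$. For $|h|\le\rho_1$ we have $T(sh,h)\le t(s)$, so $T\le O(R)$ on $\Sigma(R,\rho_1)$. Lemma 1 gives a constant $C$ such that
$$T(x,h)\le C(1+|x|)\qquad(x\in\mathbb C,\ |h|\le\rho_1/2).$$

Put $N(R,h)=\operatorname{mean}_{|x|=R}u(x,h)$. The functions $u$ and $T$ have the same mean on the torus $|x|=R$, $|h|=\varepsilon$. Hence, for every small $\varepsilon$,
$$\operatorname*{mean}_{|h|=\varepsilon}N(R,h)\le C(1+R).$$
Moreover $N(R,h)\ge u(0,h)$, which is bounded below for small $h$. By Fatou's lemma, every small circle $|h|=\varepsilon$ contains a point $h$ such that
$$\liminf_{R\to\infty}N(R,h)/R\le C.$$

**Conclusion.** For such an $h$, consider $Z(s)=Y(hs,h)$ and the Fuchsian system of step $1$ with matrix $A(hs,h)$. The lower limit in Proposition 2 is at most $C|h|$, which is less than $10^{-4}$ when $\varepsilon$ is small. So the ratios of the coordinates of $Y(\cdot,h)$ are rational for uncountably many small $h$. Divide $Y$ by a coordinate which does not vanish at the origin, and apply Lemma 2. ∎

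**Corollary 1.** *Every solution in $\mathcal M^n$ of a regular singular family belongs to $k^n$. In particular, the fixed field of $\sigma$ in $\mathcal M$ is $\mathbb K$.*

*Proof.* If $\sigma Y=AY$, then $(1,Y)$ spans an invariant line of the family $1\oplus A$. ∎

## 5. Connection matrix, classification and Galois group.

### 5.1. Local classification and rational classification.

**Theorem 2.** *For two regular singular families $A$ and $B$, the following conditions are equivalent.*

1. *They are equivalent over $\mathcal M$.*
2. *They are equivalent over $k$.*
3. *For every small $h\neq0$, the systems of step $1$ with matrices $A(hs,h)$ and $B(hs,h)$ have the same Birkhoff invariant.*

*Moreover, every equivalence over $\mathcal M$ is itself rational in $x$.*

*Proof.* An equivalence $T$ is a solution of $\sigma T=BTA^{-1}$, which is a regular singular family of rank $n^2$. Corollary 1 gives the last assertion, and shows that 1 and 2 are equivalent. Specialising $h$ shows that 2 implies 3.

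Assume 3. For some $d$, the two systems are equivalent by a matrix of degree at most $d$ for uncountably many $h$. By elimination of quantifiers, the existence of such a matrix is a Boolean combination of polynomial equations in $h$ and the coefficients of $A$ and $B$. Each of these equations holds either identically or for countably many $h$ only. So there is an equivalence $T$ over $\mathbb K'(x)$, for some finite extension $\mathbb K'$ of $\mathbb K$.

Write $T=\sum\omega_jT_j$, where $(\omega_j)$ is a basis of $\mathbb K'$ over $\mathbb K$ and $T_j\in M_n(k)$. Each $T_j$ satisfies $\sigma(T_j)A=BT_j$. The polynomial $\det\sum\lambda_jT_j$ is nonzero, so it is nonzero for some $\lambda_j\in\mathbb K$. This gives 2. ∎

### 5.2. The Galois group of the germ.

Let $\overline{\mathbb K}$, $k'$ and $\mathcal M'$ be obtained from $\mathbb K$, $k$ and $\mathcal M$ by adjoining all the roots of $h$. By Puiseux's theorem, $\overline{\mathbb K}$ is algebraically closed. By Corollary 1, it is the field of constants of both $k'$ and $\mathcal M'$. The Picard–Vessiot theory of [PS, Chapter 1] therefore applies over both fields.

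**Theorem 3.** *A regular singular family has the same Galois group over $\mathcal M'$ as over $k'$.*

*Proof.* Theorem 1 remains true for $\mathcal M'$ and $k'$. Indeed, an invariant subspace over $\mathcal M(h^{1/e})$ is an invariant subspace over $\mathcal M$ for the direct sum of $e$ copies of $A$.

Let $\mathcal R$ be the Picard–Vessiot ring over $k'$. It is a simple difference ring. It is also an increasing union of finite-dimensional difference modules $V$, each a quotient of a module defined by a regular singular family.

Let $J$ be a nonzero difference ideal of $\mathcal R\otimes_{k'}\mathcal M'$. It meets some $V\otimes\mathcal M'$ in a nonzero submodule. By Theorem 1, applied to its inverse image, this submodule is defined over $k'$. So $J\cap\mathcal R\ne0$, and $1\in J$.

Thus $\mathcal R\otimes_{k'}\mathcal M'$ is simple, and it is the Picard–Vessiot ring over $\mathcal M'$. The Galois torsor over $\mathcal M'$ is therefore the base change of the Galois torsor over $k'$, and the two groups agree. ∎

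### 5.3. Relations between formal solutions.

Let $\mathcal S\subset\widehat{\mathcal M}$ be the set of all coordinates of formal solutions of regular singular families. Such solutions are plentiful. If $A=I+hB$ with $B\in M_n(\mathcal O)$, solving (1) order by order in $h$ gives a formal fundamental solution.

**Theorem 4.** *The set $\mathcal S$ is a $k$-algebra, stable under $\partial_x$ and $\partial_h$. It is linearly disjoint from $\mathcal M$ over $k$.*

So every algebraic or partial differential relation between formal solutions, with convergent coefficients, is a linear combination of relations whose coefficients are rational in $x$.

*Proof.* Direct sums, tensor products and gauge transformations show that $\mathcal S$ is a $k$-algebra.

The derivations $\partial_x$ and $x\partial_x+h\partial_h$ commute with $\sigma$. Let $\partial$ be one of them, and let $\sigma Y=AY$ with $A$ Fuchsian. Then $(Y,\partial Y)$ solves the Fuchsian family
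$$\begin{pmatrix}A&0\\ \partial A&A\end{pmatrix}.$$
This gives stability under both derivations, and hence under $\partial_h$.

Finitely many elements of $\mathcal S$ are coordinates of a single solution $Y$. The rows $\lambda\in\mathcal M^n$ with $\lambda Y=0$ form an invariant subspace of the dual family. By Theorem 1, this subspace is rational. ∎

## 6. Arbitrary families.

### 6.1. Poles and growth of convergent solutions.

**Theorem 5.** *Let $A\in GL_n(k)$ be arbitrary, and let $Y\in\mathcal M^n$ satisfy $\sigma Y=AY$. There are a nonzero $p\in\mathbb C\{h\}[x]$ and constants $\rho,C>0$ such that $pY$ is holomorphic on $X_\rho$ and*
$$\|p(x,h)Y(x,h)\|\le Ce^{C|x|}\qquad\text{on }X_\rho .$$

*Proof.* By Proposition 1, $Y$ is meromorphic on some $X_\rho$.

**Poles.** Let $Z\neq\{h=0\}$ be an irreducible curve which is not a singular curve. The equation shows that $Y$ has the same order along $Z$ as along $\tau Z$.

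Now let $Z$ be a singular curve, with parametrisation $h=t^e$, $x=\alpha(t)$. The curves $\tau^mZ$ are distinct. There are two cases.

- If $\alpha$ is holomorphic at $0$, all these curves contain $(\alpha(0),0)$.
- Otherwise $\alpha(t)/t^e$ has a pole at $0$. For large $|m|$ it takes the value $-m$ at a point $t_m$, with $t_m\to0$. Then $\tau^mZ$ contains $(0,t_m^e)$.

The polar divisor of $Y$ is locally finite. In both cases, it therefore contains only finitely many of the $\tau^mZ$.

Let $E$ be the union of the remaining polar curves, apart from $\{h=0\}$. This set is $\tau$-invariant, and it meets $\{h=0\}$ in a discrete set. After a translation in $x$, it misses a bidisc $\{|x|<\rho_0,\ |h|<\rho_0\}$. By invariance, it misses every $\Sigma(R,\rho')$ with $\rho'<\rho_0$.

Let $f$ be an equation of $E$. Lemma 1 shows that $1/f$ is holomorphic on $X_{\rho_0}$. So $E$ does not meet $X_{\rho_0}$, and some polynomial $p$ makes $pY$ holomorphic there.

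**A first estimate.** A nonzero coordinate $y$ of $pY$ satisfies a scalar equation
$$\sum_{i=0}^{\nu}a_i\,\sigma^iy=0,\qquad a_i\in\mathbb C\{h\}[x],\quad a_0a_\nu\ne0,\quad\nu\ge1 .$$
Use it forwards and backwards, with $h$ on a small circle $|h|=\rho_1$. We obtain $\log|y|\le O(R\log(2+R))$ on $\Sigma(R,\rho_1)$. By Lemma 1,
$$\log|y(x,h)|\le C_1(1+|x|)\log(2+|x|)\qquad(|h|\le\rho_1/2).\tag{2}$$

**Exponential type.** Choose $\rho_2\le\rho_1/2$ with $C_1\rho_2<1/(2\nu)$. For real $s$, put $w(s)=\max_{|h|=\rho_2}|y(sh,h)|$. By (2),
$$\limsup_{s\to+\infty}\frac{\log w(s)}{s\log s}<\frac1{2\nu}.$$
Among the $a_i$ of maximal degree in $x$, take the one of largest index, and solve the equation for the corresponding term. For large $s$ we get
$$w(s)\le B\max_{1\le j\le\nu}w(s-j)+\frac Bs\max_{1\le j\le\nu}w(s+j),$$
with a constant $B\ge1$. By Lemma 3 of the appendix, $w$ grows at most exponentially at $+\infty$. Taking the smallest index instead gives the same conclusion at $-\infty$.

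Thus $\log|y|\le O(R)$ on $\Sigma(R,\rho_2)$. A last application of Lemma 1 finishes the proof. ∎

### 6.2. The limits of convergent confluence.

**Theorem 6.** *For a germ $f$ holomorphic at $x_0$, the following conditions are equivalent.*

1. *There is $y\in\mathcal O$, satisfying a nonzero linear difference equation over $k$, such that $y(x,0)=f(x)$.*
2. *The germ $f$ satisfies a nonzero linear differential equation over $\mathbb C(x)$, and it is the quotient of an entire function of exponential type by a polynomial.*

*Proof.* Put $\Delta_h=(\sigma-1)/h$. This operator preserves $\mathcal O$, and $(\Delta_hy)(x,0)=\partial_xy(x,0)$.

Assume 1. Write the equation as $\sum b_i\Delta_h^iy=0$, with $b_i\in\mathbb C\{h\}[x]$ not all divisible by $h$. Setting $h=0$ gives a differential equation for $f$.

Apply Theorem 5 to the companion system. Since $y$ has no pole along $\{h=0\}$, we may divide $p$ by the largest possible power of $h$. The estimate for $py$ survives by the maximum principle. So $p(x,0)f(x)$ is entire of exponential type, and $p(x,0)\ne0$.

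Assume 2. We may choose the polynomial so that it does not vanish at $x_0$. It is then enough to treat an entire function $f=\sum c_mx^m/m!$ with $|c_m|\le CB^m$. Put
$$Uf=\sum_{m\ge0}\frac{c_m}{m!}\,x(x-h)\cdots(x-(m-1)h).$$
This series is majorised by $C(1-B|h|)^{-|x|/|h|}$, so it is holomorphic on $X_{1/B}$. Term by term, we have
$$U(f')=\Delta_hUf,\qquad U(xf)=x\sigma^{-1}Uf.$$
A nonzero equation $\sum a_{ij}x^if^{(j)}=0$ therefore gives $\sum a_{ij}(x\sigma^{-1})^i\Delta_h^j\,Uf=0$. The new operator is nonzero, because its limit at $h=0$ is the original one. Take $y=Uf$. ∎

### 6.3. Systems with an invertible value at infinity.

**Proposition 3.** *Suppose that $A(\infty)\in GL_n(\mathbb K)$. Suppose that every eigenvalue of $A(\infty)$ which tends to $1$ as $h\to0$ is identically $1$, and that the eigenvalue $1$, if it occurs, is semisimple. Then every solution in $\mathcal M^n$ belongs to $k^n$.*

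*Proof.* Replacing $Y$ by $pY$ does not change $A(\infty)$. By Theorem 5 we may therefore assume that $\|Y\|\le Ce^{C|x|}$.

Fix a small $h\ne0$. Write
$$Y(x)=\frac1{2\pi i}\oint e^{x\xi}\varphi(\xi)\,d\xi,$$
where the Borel transform $\varphi$ is holomorphic for $|\xi|>C$. Write the system as
$$\sum_{j=0}^dx^j\big(q_jY(x+h)-Q_jY(x)\big)=0,\qquad d\ge1,\quad q_d=1,\quad Q_d=A(\infty).$$
Put $M_j(\xi)=q_je^{h\xi}I-Q_j$. Integration by parts shows that $\sum_j(-\partial_\xi)^j(M_j\varphi)$ extends to an entire function $\psi_0$.

Define $\psi_d=M_d\varphi$, and $\psi_j=M_j\varphi-\psi_{j+1}'$ for $0<j<d$. Then
$$\psi_{j+1}'=M_jM_d^{-1}\psi_d-\psi_j\qquad(0\le j<d).$$
For small $h$, the hypotheses imply that $M_d^{-1}$ is holomorphic on $|\xi|<C+1$, except possibly for a simple pole at $0$. So $(\psi_1,\dots,\psi_d)$ solves an inhomogeneous differential system with at most a simple pole in this disc.

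This solution is single-valued on an annulus. It therefore extends to the punctured disc, and has moderate growth at $0$. Hence $\varphi$ is meromorphic with its only possible pole at $0$, and $Y(\cdot,h)$ is a polynomial. Lemma 2 concludes the proof. ∎

Apply this to $\sigma T=BTA^{-1}$. It shows that conditions 1 and 2 of Theorem 2 are also equivalent when $A(\infty)$ and $B(\infty)$ are invertible, diagonalisable and independent of $h$.

## 7. Nonlinear systems.

### 7.1. Along an invariant curve.

Consider systems $\sigma y=F(y)$ in $N$ unknowns, where $F=\sum_{|\alpha|\ge1}F_\alpha y^\alpha$ is a formal series with $F_\alpha\in k^N$. We call such a system Fuchsian if $F$ reduces to the identity at $x=\infty$.

**Corollary 2.** *Let $F$ and $G$ be Fuchsian. Let $H$ be a series in $y$ without constant term, with coefficients in $\mathcal M^N$, such that $(\sigma H)\circ F=G\circ H$. Then all the coefficients of $H$ are rational in $x$. The same holds for every first integral $J\in\mathcal M[[y]]$, that is, every solution of $(\sigma J)\circ F=J$.*

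*Proof.* Let $F^*,G^*,H^*$ be the matrices of substitution on the jets of a given order. Then
$$\sigma H^*=(F^*)^{-1}H^*G^*,\qquad\sigma J=(F^*)^{-1}J.$$
These are Fuchsian linear families, and Corollary 1 applies. ∎

Rational jets of first integrals are the objects to which Galois obstructions, such as those of Casale and Roques [CR], are applied. Corollary 2 produces them from a germ at one point.

### 7.2. Systems regular at infinity.

Let $F$ be a birational transformation of $N$-dimensional affine space over $k$. We make the following hypothesis.

**(H)** On a domain $|x|>R_0$, $\|y\|<1$, $|h|<\rho_0$, the denominators of $F$ and $F^{-1}$ do not vanish, and $\|F^{\pm1}(y)-y\|\le C|h|\,|x|^{-2}$.

**Theorem 7.** *Under (H), there is $R_1$ with the following property. If $|x_0|\ge R_1$, then every solution $y\in\mathcal O^N$ of $\sigma y=F(y)$ with $\|y(x_0,0)\|\le1/4$ belongs to $k^N$.*

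*Proof.* By Proposition 1, $y$ is meromorphic on some $X_\rho$. While it remains in the unit ball, $y_0=y(\cdot,0)$ satisfies $\|y_0'\|\le C|x|^{-2}$. If $R_1$ is large, it follows that $\|y_0\|<1/2$ near the circle $|x|=|x_0|$.

The polar curves of $y$ meet $\{h=0\}$ in a discrete set. So there is a thin annulus $\mathcal A$ near this circle such that, after decreasing $\rho$, the function $y$ is holomorphic and bounded by $1/2$ on $\mathcal A\times D_\rho$. We also take $\rho$ smaller than the width of $\mathcal A$. A Weierstrass polynomial $p$, of some degree $d$ in $x$, clears the poles of $y$ inside the annulus.

Every point $(sh,h)$ beyond the annulus, with $s$ real, is reached from $\mathcal A$ by radial steps $\pm h$. By (H), these steps change $y$ by $O(C/R_1)$ in total. So $y$ is holomorphic and bounded by $1$ at all such points.

For $\rho'<\rho$, the vector $py$ is therefore holomorphic near $\Sigma(R,\rho')$, and is $O(R^d)$ on this set. By Lemma 1 it is $O((1+|x|)^d)$ for $|h|\le\rho'/2$. Hence it is a polynomial in $x$. ∎

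## 8. Examples.

### 8.1. Rank one.

For $a\in\mathbb C$, consider $\sigma y=(1-a^2h^2/x^2)\,y$. The limit equation is $y'=0$. At $x_0\ne0$, the family is formally trivialised by the expansion of $\Gamma(s+a)\Gamma(s-a)/\Gamma(s)^2$ in powers of $1/s=h/x$.

Comparing divisors modulo $h\mathbb Z$ shows that the parameters $a$ and $b$ give rationally equivalent families exactly when $b\equiv\pm a\pmod{\mathbb Z}$. By Theorem 2, this is also the analytic classification of the germs.

### 8.2. The WKB regime.

Let $A=A(x)$ be Fuchsian and independent of $h$, with characteristic polynomial irreducible over $\mathbb C(x)$. A rational invariant subspace would specialise at $h=0$ to an $A(x)$-stable subspace of $\mathbb C(x)^n$ of the same dimension.

By Theorem 1, the germ is therefore irreducible at every point $(x_0,0)$. In particular, for $n\ge2$, none of the formal WKB eigenlines converges, and neither does any proper nonempty sum of them.

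### 8.3. Bessel and Airy.

For $f=J_0(2\sqrt x)$, the factorial series of 6.2 is
$$y=\sum_{m\ge0}\frac{(-1)^m}{m!^2}\,x(x-h)\cdots(x-(m-1)h).$$
This is the Laguerre function $L_{x/h}(h)$. It satisfies
$$(x+h)\,y(x+h)-(2x+h-h^2)\,y(x)+x\,y(x-h)=0.$$
It is convergent and not rational. The value at infinity of the companion matrix is a unipotent Jordan block, so semisimplicity cannot be dropped from Proposition 3. The solution $e^x$ of $\sigma y=e^hy$ shows that the other hypothesis on the eigenvalues is needed too.

The Airy function and the error function are entire of order greater than $1$. By Theorem 6, neither is the limit of a convergent solution of any linear difference equation over $k$, of any order and at any point.

## Appendix. On a recurrence inequality.

**Lemma 3.** *Let $\nu\ge1$ be an integer and let $B\ge1$. Let $w:[0,\infty)\to[0,\infty)$ be continuous, and suppose that for large $s$*
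$$w(s)\le B\max_{1\le j\le\nu}w(s-j)+\frac Bs\max_{1\le j\le\nu}w(s+j).$$
*If $\limsup_{s\to\infty}\log w(s)/(s\log s)<1/(2\nu)$, then $w(s)=O((2B)^s)$.*

*Proof.* Put $v(s)=(2B)^{-s}w(s)$ and $B'=B(2B)^\nu$. For large $s$,
$$v(s)\le\tfrac12\max_jv(s-j)+\frac{B'}s\max_jv(s+j).$$
Call $t$ a record if $v(t)=\max_{[0,t]}v>0$. If $v$ is unbounded, there are arbitrarily large records. At a large record $t$, the inequality gives
$$\max_jv(t+j)\ge\frac{t}{2B'}\,v(t)\ge\sqrt t\,v(t).$$
So there is a record $t'\in(t,t+\nu]$ with $v(t')\ge\sqrt t\,v(t)$.

Iterating gives an increasing sequence of records $t_l$, with gaps at most $\nu$. It tends to infinity because $v(t_l)$ does. Hence
$$\log w(t_l)\ge\log v(t_l)\ge\tfrac12\sum_{j<l}\log t_j-O(1)\ge\Big(\frac1{2\nu}-o(1)\Big)\,t_l\log t_l .$$
This contradicts the hypothesis. ∎
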